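# Threshold Law for Steering Non-Hermitian Skin Modes with Disorder and an Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder and a static electric field have been proposed, on numerical evidence, as a way to choose where the skin modes of a two-dimensional nonreciprocal lattice accumulate. We prove that this scheme works and determine the nonreciprocity it requires. For hopping $J$, disorder strength $\xi$, and a field of strength $F$ at almost any angle $\phi$, the critical nonreciprocity perpendicular to the field is

$$g_*=(|\cos\phi|+|\sin\phi|)\,\ln\!\Big[1+\frac{\xi}{J}+\frac FJ\ln\Big(2+\frac F\xi\Big)\Big],$$

up to an additive constant independent of $J$, $F$ and $\xi$. Above threshold, with high probability, every mode of a sample of size $L$ is pinned within $O(\ln L)$ sites of the point where its own equipotential leaves the sample. A wave packet then reaches a prescribed boundary point, to relative accuracy $O(1/\ln L)$, within $O(L)$ Bloch periods. Below threshold the skin effect is absent and the packet stays near its source at all times. As the disorder vanishes, the threshold diverges only as $\ln\ln(1/\xi)$.

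## I. Introduction

Nonreciprocal hopping can push an extensive number of eigenstates to the edge of an open lattice. This non-Hermitian skin effect (NHSE) changes the bulk–boundary correspondence and offers a way to collect waves at an edge [1,2]. It competes with Anderson localization. In the Hatano–Nelson chain, nonreciprocity wins when the imaginary gauge field exceeds the inverse localization length [3,4], and in higher dimensions the outcome can depend on direction [5].

The NHSE can be tuned by electric fields in chains [6] and by magnetic fields in the plane [7]. Mode profiles can also be imprinted by designing the nonreciprocity bond by bond [8]. Cai *et al.* [9] proposed a scheme that needs no such design. In their simulations of a disordered square lattice, a wave packet drifts perpendicular to a static field and settles at a boundary position selected by the field angle. They observed this only for suitable parameters, and gave neither a criterion nor an error bound. When does the scheme work in a large sample, and how accurately?

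The imaginary gauge argument of Ref. [3] does not settle the question, because it requires *lower* bounds on the tails of all eigenfunctions. Such bounds are delicate even on a strip of finite width [10]. Here the clean Wannier–Stark states decay faster than any exponential, so the bound must come from the disorder. Upper bounds are also incomplete. Localization in the disordered tilted plane was studied in Ref. [11], and the recent proof in Ref. [12] requires a perturbation that decays at infinity.

In this paper we obtain both bounds, and they match up to an additive constant for all $J,F,\xi$. The lower bound comes from a chain of scattering events placed deliberately *away* from the resonant equipotential. The upper bound comes from the sparseness of resonant Wannier–Stark states. We borrow fractional moments and self-avoiding path expansions [13,14], spectral averaging [14,15], and the use of determinants as polynomials in the disorder [16].

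Section II defines the model and establishes steering above threshold. Section III treats the regime below threshold, and Sec. IV summarizes the results and their limits. The longer proofs are in the appendices.

## II. Nonreciprocal model

We study the model of Ref. [9] on $\Lambda=\{-L,\dots,L\}^2$, $L\ge2$, with open boundaries:

$$H=e^{\mathbf g\cdot r}\,h\,e^{-\mathbf g\cdot r},\qquad h=JA+\mathbf F\cdot r+\xi V. \tag{1}$$

Here $A$ is the adjacency matrix, $J,F,\xi>0$, and the $V_r$ are independent and uniform on $[-\frac12,\frac12]$. The hopping amplitudes of $H$ are $Je^{\pm g_1}$ and $Je^{\pm g_2}$. Let $u_j$ be real orthonormal eigenvectors of $h$. The modes of $H$ are $\Psi_j=e^{\mathbf g\cdot r}u_j$, and their energies satisfy $|E_j|\le E_{\max}:=F\nu L+4J+\xi$, where $\nu=|\cos\phi|+|\sin\phi|$.

Write $\mathbf F=F\mathbf n$ with $\mathbf n=(\cos\phi,\sin\phi)$. Let $\boldsymbol\tau\perp\mathbf n$ be a unit vector with $g_\perp:=\mathbf g\cdot\boldsymbol\tau\ge0$. The square $[-L,L]^2$ is the region

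$$|\mathbf n\cdot r|\le\nu L,\qquad s_-(\mathbf n\cdot r)\le\boldsymbol\tau\cdot r\le s_+(\mathbf n\cdot r),$$

where $s_\pm$ have Lipschitz constants depending only on $\phi$. The **exit point** $b(E)$ is the point with $\mathbf n\cdot r=E/F$ and $\boldsymbol\tau\cdot r=s_+(E/F)$. If $|E|/F>\nu L$, we replace $E/F$ by the nearer of $\pm\nu L$. We set

$$X=1+\frac\xi J+\frac FJ\ln\Big(2+\frac F\xi\Big),\qquad g_*=\nu\ln X. \tag{2}$$

Throughout, $G=(h-z)^{-1}$, and $|\cdot|$ and $|\cdot|_1$ are the Euclidean and lattice distances. Positive constants $c,C$ may change from line to line. They may depend on the model parameters and the initial profile, but never on $L$, the energy, or the sites involved. An *absolute* constant depends on nothing.

### A. Field-induced confinement to an equipotential

Let $w_E(r)=\mathbf n\cdot r-E/F$, and define the strip

$$\mathcal S_E=\{r\in\Lambda:|w_E(r)|\le W\},\qquad W=2+\frac{\xi+16Je^{|\mathbf g|+1}}{F}.$$

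**Lemma 1.** *Let $(h-z)u=f$, $E=\operatorname{Re}z$, and $U=e^{\mathbf g\cdot r}u$.*

*(a) For each $r$, either $|U(r)|\le C\|e^{\mathbf g\cdot r}f\|_\infty$, or $|U(r)|\le e^{-|r-x|}|U(x)|$ for some $x\in\mathcal S_E$.*

*(b) If $f$ vanishes outside $\mathcal S_E$, then $|u(r)|\le C\|u\|_\infty(1+d)^{-d/3}$, where $d=|w_E(r)|$.*

*Proof.* Outside the strip, the diagonal entry of $h-z$ has modulus at least $Fd/2$. Hence

$$|u(r)|\le\frac{2}{Fd}\Big(4J\max_{r'\sim r}|u(r')|+|f(r)|\Big). \tag{3}$$

At such a site, either $|U(r)|\le C|e^{\mathbf g\cdot r}f(r)|$, or some neighbor has $|U(r')|\ge e|U(r)|$. Move to that neighbor and repeat. The walk ends in the strip or at a site of the first kind, which proves (a). For $d>2W$, iterating (3) $\lfloor d/2\rfloor$ times gives the factor $(16J/Fd)^{\lfloor d/2\rfloor}$. This proves (b). ∎

### B. Interplay of electric field and disorder

A heuristic estimate explains Eq. (2). At distance of order $\ell$ from the equipotential, an off-resonant hop of length $\ell$ along $\boldsymbol\tau$ has amplitude about $(J/F\ell)^{\nu\ell}$. Relaunching the wave from an impurity costs a factor of about $\xi/F$. The loss per unit length is therefore

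$$\nu\ln(F\ell/J)+\ell^{-1}\ln(F/\xi),$$

which at weak disorder is smallest for $\ell\sim\ln(F/\xi)$. A proof must exclude destructive interference with all other paths. Appendix B does this and gives the following result.

**Proposition 1.** *There is an absolute constant $C_+$ with the following property. Suppose $g_\perp>g_*+C_+$, and put $\kappa=\min\{1,(g_\perp-g_*-C_+)/3\}$. Let $z=E+i\eta$ with $|E|\le E_{\max}$ and $0\le\eta\le F$. For any nonrandom $f$ and any $\rho\ge0$, the vector $U=e^{\mathbf g\cdot r}Gf$ satisfies*

$$|U(x)|\le e^{-\kappa(|x-b(E)|-\rho)}\,\|U\|_\infty \tag{4}$$

*for all $x\in\mathcal S_E$, with probability at least $1-Ce^{-c\rho}$. The constants do not depend on $f$ or $z$.*

### C. Control of mode localization

Call $\Psi_j$ **$\rho$-pinned** if it satisfies (4) with $E=E_j$ at every site of $\Lambda$.

**Theorem 1 (modes).** *For any field direction, if $g_\perp>g_*+C_+$, the expected fraction of modes that are not $\rho$-pinned is at most $Ce^{-c\rho}$. In particular, for every $p>0$, all modes are $(C_p\ln L)$-pinned with probability at least $1-L^{-p}$.*

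*Proof.* By Lemma 1(a) and $\kappa\le1$, a mode that satisfies (4) on its strip is pinned. Since $\|Fw_{E_j}u_j\|_2\le4J+\xi/2$, at least half of the weight of $u_j$ lies in its strip. The number of unpinned modes is therefore at most

$$2\sum_{y\in\Lambda}\sum_j|u_j(y)|^2\;\mathbf 1\big[\,|E_j-\mathbf F\cdot y|\le FW,\ \Psi_j\text{ violates (4) on }\mathcal S_{E_j}\big].$$

Fix $y$ and all potentials except $V_y$. For all but finitely many $E$, there is a unique vector $v_E$ with $v_E(y)=1$ that solves $(h-E)v_E=0$ away from $y$. It does not depend on $V_y$. It is proportional to $G(\cdot,y;E)$, and to $u_j$ when $E=E_j$.

Spectral averaging [14,15] states that, for any nonnegative Borel function $\Phi$ independent of $V_y$,

$$\int dV_y\sum_j|u_j(y)|^2\,\Phi(E_j)\le\frac1\xi\int\Phi(E)\,dE. \tag{5}$$

Let $\Phi$ be the indicator of the energies with $|E|\le E_{\max}$ and $|E-\mathbf F\cdot y|\le FW$ at which $e^{\mathbf g\cdot r}v_E$ is undefined or violates (4) on $\mathcal S_E$. By Proposition 1 with $f=\delta_y$, the mean of the right side of (5) is at most $Ce^{-c\rho}$. Summing over $y$ proves the first claim. Markov's inequality gives the second. ∎

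The field thus sorts the modes along the boundary by energy. Typical modes sit a bounded number of sites from their exit points, however large the sample.

For the dynamics, fix a profile with $\psi_0(0)\ne0$ and $|\psi_0(r)|\le e^{-|r|^2/\sigma^2}$, restricted to $\Lambda$. This includes a single site and the Gaussian of Ref. [9]. Put $\psi(t)=e^{-iHt}\psi_0$.

**Theorem 2 (wave packets).** *For any field direction, suppose $g_\perp>g_*+C_+$. Let $P_{\rm out}(t)$ be the weight of $\psi(t)/\|\psi(t)\|_2$ farther than $CL/\ln L$ from $b(0)$, and let $\epsilon_L=e^{-cL/\ln L}$. For suitable $C,c$ and all large $L$, with probability at least $1-\epsilon_L$:*

*(a) $P_{\rm out}(t)\le\epsilon_L$ at some time $t\le2|\mathbf g|L/F$;*

*(b) $P_{\rm out}(t)\le\epsilon_L$ for all $t\ge0$ outside a set of upper density at most $\epsilon_L$.*

The proof is in Appendix C. The target $b(0)$ is where the ray from the source along $\boldsymbol\tau$ meets the boundary. Any boundary point can therefore be selected. At fixed $\mathbf g$, rotating the field reaches every direction with $\mathbf g\cdot\boldsymbol\tau>\nu\ln X+C_+$. The time bound in (a) equals $|\mathbf g|L/\pi$ Bloch periods and does not grow as the disorder weakens.

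## III. Suppression of the skin effect below threshold

For the converse we assume that the field direction is not exceptionally close to a lattice direction:

$$|\mathbf n\cdot m|\ge e^{-\beta|m|_1}\quad\text{for all }m\in\mathbb Z^2\setminus\{0\}. \tag{6}$$

The angles violating (6) have measure at most $C\sum_{m\neq0}e^{-\beta|m|_1}$. Almost every angle therefore satisfies it for some $\beta$.

**Theorem 3.** *Assume (6). There is a constant $C_-$, depending only on $\beta$, such that the following holds if $g_\perp<g_*-C_-$. For every $p>0$, with probability at least $1-L^{-p}$ and with $C$ depending on $p$:*

*(a) Each mode has a center $y_j$ with $|\Psi_j(r)|\le L^Ce^{-c|r-y_j|}|\Psi_j(y_j)|$. For every $k\ge0$, at most $CL(k+\ln L)$ centers lie within distance $k$ of the boundary.*

*(b) For all $r$ and all $t$, $|\psi(r,t)|/\|\psi(t)\|_2\le L^Ce^{-c|r|}$.*

The proof is in Appendix D. The component of $\mathbf g$ along the field is unrestricted here, so it cannot replace $g_\perp$.

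Theorems 1–3 place the onset of steering in $[g_*-C_-,\,g_*+C_+]$ for all $J,F,\xi$. When one parameter varies and the others are fixed, the onset behaves as follows.

| Limit | Onset of steering |
|---|---|
| $\xi\to0$ | $\nu\ln\ln(F/\xi)+O(1)$ |
| $F\to\infty$ | $\nu\ln(F/J)+\nu\ln\ln(F/\xi)+O(1)$ |
| $\xi\to\infty$ | $\nu\ln(\xi/J)+O(1)$ |

At fixed nonreciprocity, steering fails if the disorder is too weak, if it is too strong, or if the field is too strong. The disorder needed is nevertheless only doubly exponentially small in $g_\perp$.

## IV. Conclusion

We have proved that disorder and a static field steer every skin mode to an explicit boundary point and deliver wave packets to a chosen target. For almost every field direction, the required nonreciprocity is given by Eq. (2) up to a bounded error.

The constants $C_\pm$ are not optimized. The theorems say nothing inside the window between the two bounds, and they do not decide the particular parameter values simulated in Ref. [9]. Theorem 3 excludes commensurate directions, where the weak-disorder law may differ. The reciprocal lattice of Ref. [9] is not similar to a Hermitian one in the manner of Eq. (1), and is not treated here.

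## Appendix A: Disorder averages

We write $\mathbb E_S$ for the average over $V_r$, $r\in S$, with the other potentials fixed. Let $D=\det(h-z)$, and let a superscript $(T)$ mean that the sites of $T$ are deleted. For fixed $z$, all such determinants are almost surely nonzero. Conditional statements hold for almost every value of the fixed potentials.

The polynomials $D$ and $D\cdot(Gf)(x)$ are *multi-affine*, meaning of degree at most one in each $V_r$. All constants in this appendix are absolute.

**Lemma 2.** *Let $P\neq0$ be a complex multi-affine polynomial in $k$ potentials.*

*(a) If $P=\alpha_0+\alpha_1v$ and $\|P\|=|\alpha_0|+|\alpha_1|$, then $\ln\|P\|-3\le\mathbb E\ln|P|\le\ln\|P\|$.*

*(b) If $\alpha$ is the coefficient of $v_1\cdots v_k$, then $\mathbb E\ln|P|\ge\ln|\alpha|-3k$ and $\mathbb E|P|^{-1/2}\le C^k|\alpha|^{-1/2}$.*

*(c) The variance of $\ln|P|$ is at most $Ck$, and*

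$$\mathbb P\big(\,\big|\ln|P|-\mathbb E\ln|P|\big|>t\big)\le2e^{-c\min(t^2/k,\,t)}.$$

*Proof.* Take $k=1$. If $|\alpha_0|>|\alpha_1|$, then $|P|\ge\|P\|/4$. Otherwise $|P|\ge\frac12\|P\|\,|v+\operatorname{Re}(\alpha_0/\alpha_1)|$. In both cases

$$0\le\ln\frac{\|P\|}{|P|},\qquad \mathbb P\Big(\ln\frac{\|P\|}{|P|}>t\Big)\le4e^{-t}. \tag{A1}$$

This gives (a). Integrating one variable at a time gives (b).

For (c), reveal the variables successively. The $i$th martingale difference $d_i$ is a conditional average of $\ln|P|-\mathbb E_i\ln|P|$. By (A1) and Jensen's inequality, $\mathbb E[e^{|d_i|/2}\mid v_1,\dots,v_{i-1}]\le C$. The variance bound follows. Also $\mathbb E[e^{sd_i}\mid v_1,\dots,v_{i-1}]\le e^{Cs^2}$ for $|s|\le1/4$, and Chernoff's bound gives the tail estimate. ∎

**Lemma 3.** *If $\operatorname{Im}z\ge0$ and $S,S'$ each contain $k$ sites, then $\mathbb E_{S\cup S'}|\det(\xi G)_{S,S'}|^{1/2}\le C^k$. The same holds after deleting other sites.*

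*Proof.* Let $M$ be the restriction of $\xi G$ to $S\cup S'$. For $Q\subset S\cup S'$, Jacobi's identity gives $\det M_{Q,Q}=\xi^{|Q|}D^{(Q)}/D$. The numerator is the coefficient of $\prod_{r\in Q}V_r$ in $D$. Lemma 2(b) therefore gives $\mathbb E_Q|\det M_{Q,Q}|^{1/2}\le C^{|Q|}$.

Since $\operatorname{Im}M\ge0$, we have $(M+i)^\dagger(M+i)\ge1+M^\dagger M$. Every minor of $M$ is thus bounded in modulus by

$$\det(1+M^\dagger M)^{1/2}\le|\det(M+i)|\le\sum_Q|\det M_{Q,Q}|.$$

Take square roots and average. ∎

The next inequality is the one that controls interference.

**Lemma 4.** *Let $u=Gf$ with $f$ nonrandom. If $x'\ne x$ and $u(x)\neq0$, then*

$$\mathbb E_x\ln\Big|\frac{u(x')}{u(x)}\Big|\ge\mathbb E_x\ln|\xi G(x',x)|-6. \tag{A2}$$

*Proof.* Eliminating all sites except $x$ gives

$$u(x)=\frac{\tilde f}{\xi V_x+\Sigma},\qquad u(x')=\tilde u+\zeta u(x),\qquad G(x',x)=\frac{\zeta}{\xi V_x+\Sigma}.$$

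Here $\tilde f,\tilde u,\zeta,\Sigma$ do not depend on $V_x$. The ratio $P=u(x')/u(x)$ is therefore affine in $V_x$, and it equals $\zeta$ at $V_x=-\Sigma/\xi$. It follows that $\|P\|\ge|\xi\zeta|/(\xi+|\Sigma|)$. Apply Lemma 2(a) to $P$ and to $\xi V_x+\Sigma$. ∎

## Appendix B: Propagation along an equipotential

Put $\ell=KXJ/F$, where $K$ is a large absolute constant. Then

$$\ell\ge K\ln2,\qquad F\ell\ge K(J+\xi),\qquad F/\xi\le e^{\ell}.$$

Throughout this appendix $z=E+i\eta$ with $0\le\eta\le F$. Note that $G$ is symmetric.

**Lemma 5 (long hops).** *Let $m=\lceil4\ell\rceil$ and $B=\{r\in\mathbb Z^2:|r-x|_1\le m\}$. Suppose $B\subset\Lambda$ and $5\ell\le|w_E|\le15\ell$ on $B$. If $k=|x-x'|_1\le2\ell$, then*

$$\mathbb E_B\ln|\xi G(x,x')|\ge-k\ln X-C_1\ell,$$

*where $C_1$ is absolute.*

*Proof.* Constants in this proof are absolute. Let $a_r$ be the diagonal entries of $h-z$. On $B$, their real parts have a common sign, and $4F\ell\le|\operatorname{Re}a_r|\le|a_r|\le17F\ell$.

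Iterate $G=a^{-1}-Ja^{-1}AG$ a total of $m$ times. This writes $G(x,x')$ as a sum over paths from $x$ to $x'$ with fewer than $m$ steps, plus a remainder. A path with $j$ steps contributes $(-J)^j\prod a_r^{-1}$, with the product over its $j+1$ vertices.

All these paths have the same parity. Apart from a common sign, each contribution has phase at most $m\eta/(4F\ell)\le1.1$ in modulus. Since $\cos1.1>0.4$, keeping one shortest path shows that the sum has modulus at least

$$M_0=\frac{0.4}{17F\ell}\,(17KX)^{-k}.$$

The remainder is at most $(KX)^{-m}\max_{r\in B}|G(r,x')|$. By Lemma 3 and Markov's inequality, this maximum is at most $C\ell^4/\xi$ with conditional probability at least $3/4$. On that event, the remainder divided by $M_0$ is at most

$$C\ell^5e^{\ell}\,(17/K)^{2\ell}\le\tfrac12$$

for large $K$. Fix such a $K$. With conditional probability at least $3/4$, we then have $\ln|\xi G(x,x')|\ge-k\ln X-C\ell$.

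Finally, $G(x,x')$ is a ratio of two multi-affine polynomials in the $O(\ell^2)$ potentials of $B$. By Lemma 2(c), the standard deviation of $\ln|G(x,x')|$ is at most $C\ell$. Chebyshev's inequality turns the probability bound into the claimed bound on the mean. ∎

**Lemma 6 (short hops).** *Fix $R$. Let $x,x'\in\Lambda$ satisfy $|x-x'|_1\le R$ and $|w_E(x)|\le R$, and let $B=\{r\in\Lambda:|r-x|_1\le R+2\}$. Then $\mathbb E_B\ln|\xi G(x,x')|\ge-C_R$.*

*Proof.* Let $\gamma$ be a monotone lattice path from $x$ to $x'$. Let $Q$ be the set of sites of $\Lambda\setminus\gamma$ adjacent to it, and put $T=\gamma\cup Q$.

Deleting $Q$ isolates $\gamma$ as a simple chain. The coefficient of $\prod_{r\in Q}V_r$ in $D\,G(x,x')$ is therefore $\pm\xi^{|Q|}J^{|x-x'|_1}D^{(T)}$. Lemma 2(b) gives

$$\mathbb E_B\ln|G(x,x')|\ge-\mathbb E_B\ln|D/D^{(T)}|-C_R.$$

The ratio $D/D^{(T)}$ is the determinant of the Schur complement on $T$. This matrix has bounded size. Its entries are at most $C_R\big(1+\sum|G^{(T)}(r,r')|\big)$ in modulus, where $r,r'$ run over the neighbors of $T$. These neighbors belong to $B$, so Lemma 3 gives $\mathbb E_B\ln|D/D^{(T)}|\le C_R$. ∎

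**Proof of Proposition 1.** Let $u=Gf$. Fix $x\in\mathcal S_E$ and put $\Delta=|x-b(E)|$. It suffices to show

$$\mathbb P\big(|U(x)|>e^{-\kappa\Delta}\|U\|_\infty\big)\le Ce^{-c\Delta}, \tag{B1}$$

because we can then sum over the sites with $\Delta>\rho$. We may assume that $\Delta$ exceeds a large constant and that $u(x)$ is not identically zero.

*Construction of the chain.* The Lipschitz property of $s_\pm$ gives $\boldsymbol\tau\cdot(b(E)-x)=\Delta+O(1)$. Take the line parallel to the equipotential at distance $10\ell$, on the side facing the origin (either side if $E=0$). The levels $\mathbf n\cdot r$ within $5\ell$ of this line lie in $[-\nu L,\nu L]$, for the following reasons.

- If the field is not along an axis, $s_+-s_-$ vanishes at $\pm\nu L$ and is at least $\Delta-C$ at $\mathbf n\cdot x$. Hence $\nu L-|\mathbf n\cdot x|\ge c\Delta-C$.
- If the field is along an axis, then $|E|/F\le L+\ell$ and $L\ge\Delta/3$.

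Using the Lipschitz property again, for a large constant $C'$ the segment

$$\boldsymbol\tau\cdot x+C'\le\boldsymbol\tau\cdot r\le\boldsymbol\tau\cdot b(E)-C'$$

of this line has its $5\ell$-neighborhood inside the square. Mark points along the segment with spacing $\ell$, and round their coordinates down. This gives sites $x_0,\dots,x_q$ with $x_0-x=O(1)$, $x_q-b(E)=O(1)$, and $q\ell=\Delta+O(1)$.

Each consecutive pair satisfies the hypotheses of Lemma 5. Both coordinates are monotone along the chain, so

$$\sum_i|x_{i+1}-x_i|_1=|x_q-x_0|_1\le\nu q\ell+2.$$

*Mean growth.* Let $S$ be the union of the sets $B$ in Lemma 5 for these pairs and the set $B$ in Lemma 6 for $(x,x_0)$. Then $|S|\le C\Delta$. Apply (A2) to each hop, average over $S$, and add. With $C_+=C_1+6$,

$$\mathbb E_S\ln\Big|\frac{u(x_q)}{u(x)}\Big|\ge-(g_*+C_+)\Delta-C.$$

Since $\mathbf g\cdot(x_q-x)=g_\perp\Delta+O(1)$, it follows that

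$$\mathbb E_S\ln|U(x_q)/U(x)|\ge3\kappa\Delta-C.$$

*Concentration.* The ratio $U(x_q)/U(x)$ is a quotient of two multi-affine polynomials in at most $C\Delta$ averaged variables. By Lemma 2(c), its log-modulus falls more than $\kappa\Delta$ below its conditional mean with probability at most $Ce^{-c\Delta}$. This proves (B1). ∎

## Appendix C: Wave-packet dynamics

We prove Theorem 2. Put $\rho=L/\ln L$, $f=e^{-\mathbf g\cdot r}\psi_0$, and $c_j=\langle u_j,f\rangle$. Then

$$\psi(t)=\sum_jc_je^{-iE_jt}\Psi_j,\qquad\|\psi(t)\|_2\le Ce^{2|\mathbf g|L}.$$

Define also $U_E=(H-E-iF)^{-1}\psi_0=e^{\mathbf g\cdot r}G(E+iF)f$.

**Large energies.** Let $d=|E_j|/F$, and split the sum defining $c_j$ at $|r|=d/2$. Lemma 1(b) bounds the inner part, and the Gaussian decay of $f$ bounds the outer part. This gives $|c_j|\le C(1+d)^{-cd}$.

For $x\in\mathcal S_E$, apply the same argument to $G(\cdot,x;E+iF)$, whose sup norm is at most $1/F$. It gives $|(Gf)(x)|\le C(1+d)^{-cd}$ with $d=|E|/F$. Together with Lemma 1(a), these bounds show that, for a large constant $C_2$,

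$$\|c_j\Psi_j\|_\infty\le e^{-L}\ \text{ if }|E_j|\ge C_2\rho,\qquad\|U_E\|_\infty\le C\ \text{ if }|E|\ge C_2\rho. \tag{C1}$$

For $|E|\le C_2\rho$ we have $|b(E)-b(0)|\le C_3\rho$. Call a site *far* if $|r-b(0)|>(C_3+2)\rho$, and let $\|\cdot\|_{\rm far}$ be the $\ell^2$ norm over far sites.

**Part (a).** Call $E\in[-C_2\rho,C_2\rho]$ *good* if $U_E$ satisfies (4) on $\mathcal S_E$. By Proposition 1, Fubini's theorem and Markov's inequality, the other energies in this interval have measure at most $e^{-c\rho}$, with probability at least $1-e^{-c\rho}$. We work on this event and put $M=\sup_E\|U_E\|_2$.

For good $E$ and far $r$, Lemma 1(a) gives $|U_E(r)|\le e^{-\kappa\rho}M+C$. Combine this with (C1) and with the bound $\|U_E\|_2\le C/|E|$ for $|E|\ge CL$. The result is

$$\int\|U_E\|_{\rm far}^2\,dE\le CL^3\big(1+e^{-c\rho}M^2\big). \tag{C2}$$

Next choose a good $E\in[0,F]$. The equation for $U_E$ at the origin, with $\psi_0(0)\neq0$, forces $|U_E(x)|\ge c$ at some site with $|x|\le1$. This site lies in $\mathcal S_E$, at distance at least $L-1$ from $b(E)$. Thus (4) gives $M\ge e^{cL}$.

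Let $t_1=2|\mathbf g|L/F$ and $I=\int_0^{t_1}e^{-2Ft}\|\psi(t)\|_2^2\,dt$. From

$$U_E=i\int_0^\infty e^{(iE-F)t}\psi(t)\,dt$$

we obtain $M\le(t_1I)^{1/2}+C$. Hence $M^2\le4t_1I$ for large $L$. Plancherel's theorem and (C2) now give

$$\int_0^{t_1}e^{-2Ft}\|\psi(t)\|_{\rm far}^2\,dt\le e^{-c\rho}I.$$

So $P_{\rm out}(t)\le e^{-c\rho}$ for some $t\le t_1$.

**Part (b).** Almost surely, the $E_j$ are linearly independent over the rationals. To see this, fix a nonzero integer vector $(k_j)$ and consider $\prod_\pi\sum_jk_jE_{\pi(j)}$, where $\pi$ runs over all permutations. This is symmetric in the eigenvalues, so it is a polynomial in $V$. It is nonzero at $V=sv$ for large $s$ if $v$ has rationally independent entries. Its zero set therefore has measure zero.

By Theorem 1, all modes are $\rho$-pinned with probability at least $1-e^{-c\rho}$. Put $M'=\max_j\|c_j\Psi_j\|_\infty$, so that $M'\ge|\psi_0(0)|/|\Lambda|$. Pinning and (C1) give, at every time,

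$$\|\psi(t)\|_{\rm far}\le CL^3\big(e^{-\kappa\rho}M'+e^{-L}\big). \tag{C3}$$

Choose a mode $j$ and a site $r$ attaining $M'$. By the Kronecker–Weyl theorem, the phases $e^{-iE_kt}$ equidistribute as independent uniform phases. Condition on all phases except the $j$th. For $\delta\le1/2$, the probability that $|\psi(r,t)|\le\delta M'$ is then at most $\delta$. Taking $\delta=e^{-\kappa\rho/2}$ and using (C3) proves (b). ∎

## Appendix D: Localization in the Wannier–Stark basis

**Proposition 2.** *Assume (6). There is a constant $C_0$, depending only on $\beta$, such that if $\mu:=\ln X-C_0>0$, then for all real $E$,*

$$\mathbb E|G(x,y;E)|^{1/2}\le Ce^{-\mu|x-y|_1/2}.$$

*Proof.* For an invertible matrix $M$, the cofactor expansion and Jacobi's identity give

$$M^{-1}(x,y)=\sum_{\gamma:x\to y}\ \prod_i\big(-M_{\gamma_i\gamma_{i+1}}\big)\,\det(M^{-1})_{\gamma,\gamma}. \tag{D1}$$

The sum is over self-avoiding paths of indices. Put $N=\ln(F/\xi)$, and let $N_0$ be a large constant depending on $\beta$.

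Suppose first that $N\le N_0$. Apply (D1) to $h-E$ and use Lemma 3:

$$\mathbb E|G(x,y)|^{1/2}\le C\xi^{-1/2}\sum_{k\ge|x-y|_1}(C'J/\xi)^{k/2},$$

with $C'$ absolute. In this case $X\le1+C_\beta\,\xi/J$, so the claim follows for large $C_0$.

From now on $N>N_0$, so $X\le1+2FN/J$. Set

$$\delta=Fe^{-N/2},\qquad \lambda=e^\beta J/F,\qquad e^a=\frac{N}{160\lambda}.$$

For large $C_0$ we have $a\ge\mu+16\beta+6$. By (6), both field components satisfy $|F_\alpha|\ge Fe^{-\beta}>\delta$.

*Step 1: the clean basis.* The clean Hamiltonian separates into two finite Stark chains. Label the normalized eigenvectors $\chi_k$ of a chain so that its eigenvalues $\varepsilon_k$ are ordered like $F_\alpha k$. Weyl's inequality gives $|\varepsilon_k-F_\alpha k|\le2J$.

Let $M_j=\max_{|i-k|\ge j}|\chi_k(i)|$. For $j\ge4\lambda$, the eigenvalue equation gives $M_j\le(4\lambda/j)M_{j-1}$. For $1\le j<4\lambda$ the same inequality is trivial. Hence

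$$|\chi_k(i)|\le\frac{(4\lambda)^{|i-k|}}{|i-k|!}. \tag{D2}$$

Suppose $k$ is at least $K_0$ sites from both ends, where $K_0$ is large but independent of $L$. By (D2), the extension of $\chi_k$ by zero solves the infinite-chain equation with error at most $\delta/2$. The infinite chain has spectrum $F_\alpha\mathbb Z$, so $\varepsilon_k$ is within $\delta/2$ of that set. This remains true as the hopping is lowered continuously to zero, where $\varepsilon_k=F_\alpha k$. Therefore $|\varepsilon_k-F_\alpha k|\le\delta/2$.

Let $O$ be the orthogonal matrix of product states $\chi_{m_1}\otimes\chi_{m_2}$, $m\in\Lambda$, with energies $\varepsilon_m$. For a matrix $Z$, let $\|Z\|_a$ be the largest row or column sum of $|Z_{rm}|e^{a|r-m|_1}$. This norm is submultiplicative. By (D2),

$$\|O\|_a\le4\exp(8\lambda e^a)=4e^{N/20},\qquad\|\xi O^{\mathsf T}VO\|_a\le8Fe^{-9N/10}\le\delta/2.$$

*Step 2: resonances are sparse.* Let $\mathcal R=\{m:|\varepsilon_m-E|\le\delta\}$. Elements within $K_0$ of a side satisfy $|\mathbf F\cdot m-E|\le4J+\delta$. Since both field components are nonzero, their number is at most a constant $n_0$ independent of $L$ and $E$.

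Any two other elements satisfy $|\mathbf F\cdot(m-m')|\le4\delta$. By (6), they obey $|m-m'|_1\ge N/(4\beta)$. Consider a self-avoiding path $\gamma$ in $\mathcal R$ with $|\gamma|$ vertices and length $l(\gamma)=\sum_i|\gamma_{i+1}-\gamma_i|_1$. It satisfies

$$|\gamma|\le n_0+1+4\beta\,l(\gamma)/N. \tag{D3}$$

*Step 3: expansion in resonances.* Let $\Pi$ project onto $\mathcal R$, and put

$$\hat G=O^{\mathsf T}GO,\qquad\tilde G=(O^{\mathsf T}hO+F\Pi-E)^{-1}.$$

The shift $F\Pi$ moves every clean level at least $\delta$ away from $E$. A Neumann series then gives $\|\tilde G\|_a\le2/\delta$ for every disorder configuration. The resolvent identity yields

$$\hat G=\tilde G+F\tilde G\Pi\Theta\Pi\tilde G,\qquad \Theta=(1-F\tilde G_{\mathcal R,\mathcal R})^{-1}=1+F\hat G_{\mathcal R,\mathcal R}. \tag{D4}$$

For $Q\subset\mathcal R$, the Cauchy–Binet formula gives

$$\det\hat G_{Q,Q}=\sum_{S,S'}\det O_{S,Q}\,\det G_{S,S'}\,\det O_{S',Q}.$$

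Moreover, with an absolute constant $C$,

$$\sum_S|\det O_{S,Q}|^{1/2}\le\prod_{m\in Q}\sum_r|O_{rm}|^{1/2}\le(Ce^{N/40})^{|Q|}.$$

Expand $\det\Theta_{\gamma,\gamma}$ in principal minors of $F\hat G$ and apply Lemma 3. For large $N_0$ this gives

$$\mathbb E|\det\Theta_{\gamma,\gamma}|^{1/2}\le\big(1+Ce^{11N/20}\big)^{|\gamma|}\le e^{N|\gamma|}.$$

We also have $|F\tilde G(m,m')|^{1/2}\le e^{N-a|m-m'|_1/2}$. Apply (D1) to $1-F\tilde G_{\mathcal R,\mathcal R}$ and use (D3):

$$\mathbb E|\Theta(m,m')|^{1/2}\le\sum_\gamma e^{2N|\gamma|-a\,l(\gamma)/2}\le Ce^{-\mu|m-m'|_1/2}\sum_\gamma e^{-3l(\gamma)}.$$

The last sum is at most $2$, because $\sum_{k\in\mathbb Z^2\setminus\{0\}}e^{-3|k|_1}<1/2$. Finally, the entries of $O$ and $\tilde G$ decay deterministically at the rate $a\ge\mu+6$. Inserting the bound on $\Theta$ into (D4) and $G=O\hat GO^{\mathsf T}$ proves the proposition. ∎

**Proof of Theorem 3.** Take $C_-=\sqrt2\,C_0$. Then $0\le g_\perp<\nu\mu$.

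The Schur formula for $1/G(y,y)$ and Lemma 3 give $\mathbb E|G(y,y)|^{-1/2}\le CL^{1/2}$ for $|E|\le E_{\max}$. Apply (5) with $\Phi(E)=|v_E(x)|^{1/4}=|G(x,y)/G(y,y)|^{1/4}$ on this energy range. Cauchy–Schwarz and Proposition 2 yield

$$\mathbb E\sum_j|u_j(y)|^{7/4}|u_j(x)|^{1/4}\le CL^{5/4}e^{-\mu|x-y|_1/4}.$$

Let $y_j$ maximize $|u_j|$. Then $|u_j(y_j)|\ge|\Lambda|^{-1/2}$, and $y_j\in\mathcal S_{E_j}$ by (3). Markov's inequality and a union bound over $x,y$ show that, with probability at least $1-L^{-p}$,

$$|u_j(r)|\le L^Ce^{-\mu|r-y_j|_1}\quad\text{for all }j,r. \tag{D5}$$

For any $M$, Lemma 1(b) also gives $|u_j(r)|\le C_Me^{-M|\mathbf n\cdot(r-y_j)|}$. Note that $|r|_1\ge\nu|\boldsymbol\tau\cdot r|-\sqrt2\,|\mathbf n\cdot r|$. Take a weighted geometric mean of the two bounds, with weight close to one on (D5) and $M$ large. This gives

$$|u_j(r)|\le L^Ce^{-\mathcal N(r-y_j)},\qquad \mathcal N(r)=(g_\perp+c)|\boldsymbol\tau\cdot r|+(|\mathbf g|+c)|\mathbf n\cdot r|.$$

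The norm $\mathcal N$ satisfies $\mathcal N(r)\ge|\mathbf g\cdot r|+c|r|$, which proves the decay in (a). Each $u_j$ has at least half of its weight within $C\ln L$ of $y_j$, and $\sum_j|u_j(r)|^2=1$ at every site. This proves the count of centers.

For (b), the triangle inequality for $\mathcal N$ gives $|e^{-iht}(r,y)|\le L^Ce^{-\mathcal N(r-y)}$ at all times. With $f=e^{-\mathbf g\cdot r}\psi_0$, the Gaussian decay of $f$ then implies

$$\big|e^{\pm\mathbf g\cdot r}(e^{-iht}f)(r)\big|\le L^Ce^{-c|r|}.$$

The plus sign bounds $|\psi(r,t)|$. The minus sign bounds the normalization from below, because

$$\|f\|_2^2=\|e^{-iht}f\|_2^2\le\|\psi(t)\|_2\,\|e^{-\mathbf g\cdot r}e^{-iht}f\|_2.$$

Hence $\|\psi(t)\|_2\ge L^{-C}$ at all times, and (b) follows. ∎
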